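\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Short range dependence of functions of Gaussian vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kulik and Spodarev call a stationary random field short range dependent if the covariances of its excursion indicators are integrable for every finite measure on the levels. We characterize this property for measurable functions of stationary Gaussian vector fields, including stochastic volatility models, without moment or monotonicity assumptions. If no linear form of the Gaussian vector is independent of the observed value, the property is equivalent to the integrability of finitely many explicit polynomials in the covariance matrix. In the scalar case a single power suffices. For arbitrary functions it is equivalent to the integrability of the pairwise maximal correlation, provided that the correlations of such independent linear forms stay away from one at large lags. We show that this proviso cannot be dropped. We also show that short range dependence does not imply the central limit theorem once the Gaussian field has two components.

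AMS Subj. Class.: Primary 60G10, 60G15; Secondary 60G60, 60F05.
\end{abstract}

\section{Introduction}

Consider a measurable stationary real-valued field $X=\{X_t,\,t\in T\}$, where $T=\R^d$ or $T=\Z^d$, and write $dt$ for Lebesgue or counting measure. Put
\[
\cov_X(t,u,v)=\cov\big(\ind(X_0>u),\ind(X_t>v)\big).
\]
Kulik and Spodarev \cite{KS} call $X$ \emph{short range dependent} (s.r.d.) if
\begin{equation}\label{eq:def}
\sigma^2_{\mu,X}=\int_T\int_{\R^2}|\cov_X(t,u,v)|\,\mu(du)\,\mu(dv)\,dt<\infty
\end{equation}
for all finite measures $\mu$ on $\R$, and \emph{long range dependent} (l.r.d.) otherwise. The definition makes sense however heavy the tails of $X$ are.

Their main criterion \cite[Theorem 3.6]{KS} concerns $X_t=G(Y_t)$, where $G$ is strictly monotone and $Y$ is a scalar Gaussian field whose correlation $C$ satisfies $|C|<1$ off the origin. It requires a Hermite series to converge for every $\mu$. A variant covers $G(|Y_t|)$, and the series is evaluated for particular $G$ and power-law covariances; see also \cite{ORS}. For volatility models, \cite{KS} gives sufficient conditions for long memory. Later criteria deal with stable, max-stable and infinitely divisible models \cite{MORS,MS24}, and \cite{MS22} proves limit theorems for excursion sets of subordinated fields.

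We allow an arbitrary Borel function of an $\R^m$-valued Gaussian field and of an independent weakly dependent noise. In Section \ref{sec:equiv} we show that, under a mild condition (N), the field is s.r.d.\ exactly when the maximal correlation of $X_0$ and $X_t$ is integrable (Theorem \ref{thm:main}). A single measure $\mu$ of full support then decides the question. Section \ref{sec:explicit} gives a finite polynomial criterion (Theorem \ref{thm:poly}). It needs no assumption on the Gaussian covariance and applies whenever no linear form of $Y_0$ is independent of $X_0$. For $m=1$ it reads
\[
X\text{ is s.r.d.}\iff\int_T|C(t)|^q\,dt<\infty,
\]
where $q$ is the least Hermite rank of an excursion indicator. Volatility models are treated in Section \ref{sec:vol}. In Section \ref{sec:sharp} we disprove Theorem \ref{thm:main} without (N). Section \ref{sec:lt} shows that the link between \eqref{eq:def} and the central limit theorem holds for $m=1$ and fails for $m=2$.

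The scalar case is close to classical work. The rank $q$ is due to Dehling and Taqqu \cite{DT}. For one function of a scalar Gaussian sequence, the connection between summability of its covariance and of $|C|^q$ goes back to Giraitis and Surgailis \cite{GS}. The main novelty is the vector case. There Arcones' condition $\|C\|^q\in L^1$ \cite{Arc} is sufficient but not necessary, and chaoses of different orders can cancel. We use two arguments. A Bessel inequality yields a priori decay of $C$ despite such cancellations. The Noetherian property of convergent power series then reduces all functions of $X$ to finitely many.

The longer proofs are collected in the Appendix.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm, $\|A\|$ for the operator norm of a matrix and $\|f\|$ for the $L^2$-norm of a function. The standard Gaussian measure on $\R^m$ is $\gamma$, and $\varphi,\Phi$ are the standard normal density and distribution function. The Hermite polynomials $H_k$ are normalized to have unit norm. The letter $K$ denotes finite constants. For a finite set $U\subset\R$ put $\mu_U=\sum_{u\in U}\delta_u$. The pairwise maximal correlation of a stationary field $V$ is
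\[
\rho_V(t)=\sup\big\{|\cov(g(V_0),h(V_t))|:\ \var g(V_0)\le1,\ \var h(V_0)\le1\big\}.
\]

Our model is
\begin{equation}\label{eq:model}
X_t=G(Y_t,Z_t),\qquad t\in T,
\end{equation}
with a Borel function $G:\R^m\times\R\to\R$ and independent measurable stationary fields $Y$ and $Z$.
\begin{itemize}
\item $Y$ is centered Gaussian with values in $\R^m$, $Y_0\sim\gamma$, and $C(t)=\E[Y_0Y_t^\top]$. Thus $\|C(t)\|\le1$. As for any measurable stationary field, $C$ is continuous, and hence uniformly continuous.
\item $Z$ is real-valued and $\int_T\rho_Z(t)\,dt<\infty$.
\end{itemize}
A constant $Z$ gives the subordinated field $X=G(Y)$. An i.i.d.\ field $Z$ on $\Z^d$ gives the usual volatility models. Let $F$ be the law of $X_0$. We call $\cH\subset L^2(F)$ \emph{total} if $\cH$ and the constants span a dense subspace. The indicators $\ind_{(u,\infty)}$, $u\in\R$, form a total family.

For $f\in L^2(\gamma)$ let $f_k$ be its component in the $k$th Wiener chaos. We identify $f_k$ isometrically with a symmetric tensor in $(\R^m)^{\otimes k}$, so that $H_k(a\cdot y)$ corresponds to $a^{\otimes k}$ when $|a|=1$. If $\xi,\xi'\sim\gamma$ are jointly Gaussian with $\E[\xi\xi'^\top]=A$, Mehler's formula \cite[Chapter 4]{Jan} states that
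\begin{equation}\label{eq:mehler}
\psi(f,g;A):=\cov(f(\xi),g(\xi'))=\sum_{k\ge1}\langle f_k,A^{\otimes k}g_k\rangle .
\end{equation}
The $k$th term is at most $\|A\|^k\|f_k\|\|g_k\|$ in modulus.

For $h\in L^2(F)$ put $\bar h(y)=\E h(G(y,Z_0))$, so that $\|\bar h\|\le\|h\|$. For $h=\ind_{(u,\infty)}$ we write $\bar h=f^u$. Conditioning on $Y$ and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:noise}
\big|\cov(g(X_0),h(X_t))-\psi(\bar g,\bar h;C(t))\big|\le\rho_Z(t)\|g\|\|h\|.
\end{equation}
So the two terms on the left are integrable in $t$ simultaneously. Moreover,
\begin{equation}\label{eq:rho}
\rho_X(t)\le\varrho(C(t))+\rho_Z(t),\quad\text{where}\quad
\varrho(A)=\sup_{\|g\|,\|h\|\le1}|\psi(\bar g,\bar h;A)|.
\end{equation}

The \emph{rank in the direction} of a unit vector $a$ is
\begin{align*}
\rk(a)&=\inf\{k\ge1:\ \E[H_k(a\cdot Y_0)\mid X_0]\ne0\}\\
&=\inf\{k\ge1:\ \langle f^u_k,a^{\otimes k}\rangle\ne0\text{ for some }u\}.
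\end{align*}
The two expressions agree because $\E[h(X_0)H_k(a\cdot Y_0)]=\langle\bar h_k,a^{\otimes k}\rangle$. By completeness of the Hermite polynomials, $\rk(a)=\infty$ if and only if $a\cdot Y_0$ is independent of $X_0$. Set
\[
q=\min_{|a|=1}\rk(a),\qquad\kappa=\sup_{|a|=1}\rk(a).
\]
Both depend only on $G$ and the law of $Z_0$. The number $q$ is the least Hermite rank of the functions $f^u$. The sets $\{\rk\le k\}$ are open. By compactness, $\kappa<\infty$ if and only if no nonzero linear form of $Y_0$ is independent of $X_0$.

\section{Short range dependence}

\subsection{Equivalent forms of the definition}\label{sec:equiv}

We shall use the following condition.
\begin{enumerate}
\item[{\bf(N)}] If $|a|=1$ and $a\cdot Y_0$ is independent of $X_0$, then $\limsup_{|t|\to\infty}a^\top C(t)a<1$.
\end{enumerate}
It holds for every $Y$ if $\kappa<\infty$, and for every $G$ if $C(t)\to0$.

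\begin{theorem}\label{thm:main}
Let $X$ be given by \eqref{eq:model} and assume {\rm(N)}. The following statements are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $X$ is s.r.d.;
\item[{\rm(b)}] $\sigma^2_{\mu,X}<\infty$ for one finite measure $\mu$ with support $\R$;
\item[{\rm(c)}] $\sigma^2_{\mu_U,X}<\infty$ for every finite set $U\subset\R$;
\item[{\rm(d)}] $\int_T|\cov(g(X_0),h(X_t))|\,dt<\infty$ for all $g,h\in L^2(F)$;
\item[{\rm(e)}] $\int_T\rho_X(t)\,dt<\infty$.
\end{enumerate}
Moreover, for each $s<1$ there is a finite set $U$, depending only on $s$, $G$ and the law of $Z_0$, such that {\rm(a)--(e)} are equivalent to $\sigma^2_{\mu_U,X}<\infty$ whenever $\limsup_{|t|\to\infty}\|C(t)\|<s$.
\end{theorem}

For $m=1$ the equivalence is unconditional. Indeed, either $\kappa<\infty$, or $\varrho\equiv0$ and (a)--(e) all hold by \eqref{eq:rho}.

By \cite[Theorem 3.3]{KS}, an integrable pairwise mixing rate implies short memory. The implication (a)$\Rightarrow$(e) is a converse for the $\alpha$- and $\rho$-mixing coefficients of the pair $(X_0,X_t)$. It also shows that every Borel transformation of an s.r.d.\ field satisfying (N) is s.r.d. The proof rests on a pointwise inequality.

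\begin{proposition}\label{prop:finite}
Let $\cH\subset L^2(F)$ be total and $s<1$. There are a finite set $\cH_0\subset\cH$ and a constant $K$ such that
\[
\varrho(A)\le K\sum_{g,h\in\cH_0}|\psi(\bar g,\bar h;A)|\qquad\text{whenever }\|A\|\le s.
\]
\end{proposition}

In particular, the maximal correlation of $G(\xi)$ and $G(\xi')$ is bounded by a multiple of their strong mixing coefficient, uniformly in $\|A\|\le s$. For linear $G$ this is the inequality of Kolmogorov and Rozanov \cite{KR}, which holds with an absolute constant.

\subsection{An explicit criterion}\label{sec:explicit}

Suppose that $\kappa<\infty$. Define polynomials in the entries of $A$ by
\[
P_{u,v}(A)=\sum_{k=1}^{2\kappa-1}\langle f^u_k,A^{\otimes k}f^v_k\rangle .
\]
The vectors $(f^u_1,\dots,f^u_{2\kappa-1})$, $u\in\R$, span a space of dimension less than $\binom{m+2\kappa-1}{m}$. Choose $U\subset\R$ so that those with $u\in U$ form a basis.

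\begin{theorem}\label{thm:poly}
Let $\kappa<\infty$, and let the covariance $C$ be arbitrary. Then $X$ is s.r.d.\ if and only if
\begin{equation}\label{eq:poly}
\int_T\|C(t)\|^{2\kappa}\,dt<\infty\quad\text{and}\quad\int_T|P_{u,v}(C(t))|\,dt<\infty\ \text{ for all }u,v\in U.
\end{equation}
This is also equivalent to $\sigma^2_{\mu_U,X}<\infty$.
\end{theorem}

The polynomials in \eqref{eq:poly} cannot be replaced by their homogeneous parts; see Theorem \ref{thm:clt}. Often, however, only the lowest order matters.

\begin{corollary}\label{cor:q}
Let $q<\infty$. Suppose that the forms $A\mapsto\langle f^u_q,A^{\otimes q}f^v_q\rangle$, $u,v\in\R$, have no common real zero $A\ne0$, which is always the case if $m=1$. Then
\[
X\text{ is s.r.d.}\iff\int_T\|C(t)\|^q\,dt<\infty .
\]
For $m=1$ this is also equivalent to $\sigma^2_{\delta_u,X}<\infty$, for any one level $u$ with $f^u_q\ne0$.
\end{corollary}

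\begin{example}\label{ex:scalar}
Let $m=1$ and let $G$ be monotone and not a.e.\ constant. The rank of $G(Y)$ is $1$ and that of $G(|Y|)$ is $2$, provided that $G(|\cdot|)$ is not a.e.\ constant. So the series conditions of \cite[Theorem 3.6, Corollary 3.7]{KS} can be replaced by $C\in L^1(T)$ and $C\in L^2(T)$, respectively. For instance, let $T=\Z$ and $C(t)\sim L(t)t^{-1/2}$ with $L$ slowly varying, the case left aside in \cite[Section 4.1.2]{KS}. Then $e^{Y^2/(2\alpha)}$ is s.r.d.\ exactly when $\sum_{t\ge1}L^2(t)/t<\infty$.
\end{example}

\begin{example}
Let $m=2$, with arbitrary auto- and cross-covariances. Each of the fields
\[
|Y|^2,\qquad Y^1Y^2,\qquad Y^1/Y^2
\]
is s.r.d.\ if and only if $\|C\|\in L^2(T)$.

All three functions are even, so $q\ge2$. The tensors $f^u_2$ span the space $\mathcal Q=\{\bar h_2:h\in L^2(F)\}$ of symmetric matrices. The forms to be checked are $\tr(BAB'A^\top)$ with $B,B'\in\mathcal Q$. In the first two cases $h(x)=x$ and $h(x)=x^2$, respectively, show that $I\in\mathcal Q$, and $\tr(AA^\top)=0$ forces $A=0$.

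For the Cauchy field $Y^1/Y^2$, the functions $(x^2-1)/(x^2+1)$ and $2x/(x^2+1)$ show that $\mathcal Q$ contains all traceless symmetric matrices. Suppose the forms vanish at $A$. For traceless $B'$, the matrix $AB'A^\top$ is then a multiple of $I$ with nonpositive determinant, so it is zero. Each row $v$ of $A$ thus satisfies $vB'v^\top=0$ for all traceless $B'$, whence $A=0$.
\end{example}

\begin{remark}\label{rem:diag}
Suppose that $Y$ has independent components with covariances $c_i\ge0$. Let $S$ be the set of $k\in\N_0^m\setminus\{0\}$ with $\E[\prod_iH_{k_i}(Y_0^i)\mid X_0]\ne0$. Then, without (N), $X$ is s.r.d.\ if and only if $c^k:=\prod_ic_i^{k_i}$ is integrable for each of the finitely many coordinatewise minimal $k\in S$. Indeed, $\psi(f^u,f^u;C)$ is a series in the $c^k$ with nonnegative coefficients, and each $k\in S$ occurs for some $u$. Conversely, $\varrho(C)\le\max_{k\in S}c^k$.
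\end{remark}

\begin{remark}
In \cite{KS} the integral \eqref{eq:def} may be taken over any unbounded index set $T'\subset T$. Proposition \ref{prop:finite} shows that (a)--(e) remain equivalent over $T'$ if $\|C\|\le s<1$ outside a subset of $T'$ of finite measure. The two criteria of Example \ref{ex:scalar} hold over every measurable $T'$. There, for a nontrivial level $u$, the ratio $\psi(f^u,f^u;c)/c^q$ is continuous and positive on $[-1,1]$.
\end{remark}

\subsection{Stochastic volatility models}\label{sec:vol}

\begin{corollary}
Let $m=1$ and $X_t=\sigma(Y_t)Z_t$, where $\sigma>0$ is not a.e.\ constant and $P(Z_0\ne0)>0$. If $\sigma$ is monotone, then $X$ is s.r.d.\ if and only if $C\in L^1(T)$. If $\sigma$ is a monotone function of $|y|$, then $X$ is s.r.d.\ if and only if $C\in L^2(T)$.
\end{corollary}

\begin{proof}
For $h(x)=\arctan|x|$, the function $\bar h(y)$ is a strictly increasing function of $\sigma(y)$. In the first case it is monotone and nonconstant, so it is correlated with $y$ and $q=1$. In the second case it is correlated with $y^2$ and all $f^u$ are even, so $q=2$; compare \cite[Lemma 4.1]{KS}. Now apply Corollary \ref{cor:q}.
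\end{proof}

Thus the sufficient condition $\sum_tC^2(t)=\infty$ for long memory of $e^{Y^2/4}Z$ in \cite[Example 3.14]{KS} is also necessary. The association and moment assumptions made there are not needed.

\subsection{Condition (N) cannot be omitted}\label{sec:sharp}

One might hope to remove (N), or to replace it by ergodicity together with $\|C(t)\|<1$ for $t\ne0$. This is impossible.

\begin{theorem}\label{thm:sharp}
Let $T=\Z$ and $m=2$. Each of the following occurs for some integer-valued $X=G(Y)$, where $Y$ is ergodic, has independent components and satisfies $\|C(t)\|<1$ for $t\ne0$.
\begin{enumerate}
\item[{\rm(i)}] $X$ is s.r.d., but the covariance of $X\bmod2$ is not absolutely summable. Thus {\rm(a)} holds, while {\rm(d)} and {\rm(e)} fail.
\item[{\rm(ii)}] Statements {\rm(b)} and {\rm(c)} hold, but $X$ is l.r.d.
\end{enumerate}
\end{theorem}

\section{Limit theorems}\label{sec:lt}

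Definition \eqref{eq:def} is motivated in \cite{KS} by the central limit theorem for excursion volumes. For $X=G(Y)$ with $m=1$ and $T=\Z^d$, Corollary \ref{cor:q} justifies this. If $X$ is s.r.d.\ and nonconstant, then $\sum_t|C(t)|^q<\infty$, and the Breuer--Major theorem \cite{BM} applies at every level. For $d=1$ and continuous $F$, short range dependence is exactly the hypothesis under which Cs\"org\H o and Mielniczuk \cite{CM} prove weak convergence of the empirical process.

For general stationary sequences even pairwise independence does not give a normal limit \cite{Jan88}. The next result shows that short memory is already insufficient for functions of a mixing Gaussian sequence in the plane.

\begin{theorem}\label{thm:clt}
There are a stationary Gaussian sequence $Y$ in $\R^2$, whose components are independent and have spectral densities, and a Borel set $B\subset\R^2$, such that $X_t=\ind(Y_t\in B)$ has the following properties.
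\begin{enumerate}
\item[{\rm(i)}] $q=1$, $\kappa=3$ and $\cov(X_0,X_t)=O(|t|^{-5/3})$. In particular, $X$ is s.r.d.
\item[{\rm(ii)}] Neither the first nor the third chaos component of $X$ has an absolutely summable covariance.
\item[{\rm(iii)}] $S_n=n^{-1/2}\sum_{t=1}^n(X_t-\E X_t)$ does not converge in distribution to a normal law, degenerate or not.
\end{enumerate}
\end{theorem}

Hence the central limit theorem of \cite{GS}, which assumes summability of the covariance of the subordinated sequence, does not extend to Gaussian vectors.

\section{Summary and outlook}

For functions of Gaussian vector fields satisfying (N), short memory in the sense of \eqref{eq:def} is the same as integrability of the maximal correlation. When $\kappa<\infty$, it is decided by finitely many explicit polynomials for every covariance. When $\kappa=\infty$, the finite set of levels in Theorem \ref{thm:main} is obtained non-constructively, and we have no bound on its size. When (N) fails the equivalences can break down, and we give a criterion only in the setting of Remark \ref{rem:diag}.

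\section{Appendix: Proofs}

We begin with two lemmas. The first is a Bessel inequality.

\begin{lemma}\label{lem:bessel}
Let $f\in L^2(\gamma)$ and suppose that $R(t)=\psi(f,f;C(t))$ is integrable. Then for every $k\ge1$ and every unit vector $b$, the function $p(t)=\langle f_k,(C(t)b)^{\otimes k}\rangle$ belongs to $L^2(T)$ and tends to $0$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:mehler} and stationarity, $p(t)=\cov(f(Y_{-t}),H_k(b\cdot Y_0))$. Let $w$ be a bounded function with bounded support. The inequalities of Cauchy--Schwarz and Young give
\begin{align*}
\Big|\int_Tw(t)p(t)\,dt\Big|^2&\le\var\int_Tw(t)f(Y_{-t})\,dt\\
&=\int_T\int_Tw(s)w(t)R(s-t)\,ds\,dt\le\|R\|_{L^1}\|w\|_{L^2}^2 .
\end{align*}
Hence $p\in L^2(T)$. Since $p$ is uniformly continuous, it tends to $0$.
\end{proof}

The second lemma is a variant of the closure theorem for ideals of holomorphic germs \cite[Chapter II]{GR}. We use two standard facts. The ring $\mathcal O$ of holomorphic germs at a point of $\mathbb C^n$ is a Noetherian local ring \cite[Chapter II]{GR}. If $\mathfrak m$ is its maximal ideal, then $\bigcap_k(\mathcal I+\mathfrak m^k)=\mathcal I$ for every ideal $\mathcal I$, by Krull's intersection theorem \cite[Chapter 10]{AM}.

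\begin{lemma}\label{lem:noether}
Let $E$ be a complex Banach space, $D\subset\mathbb C^n$ open, $M:D\to E$ holomorphic and $Q\subset D$ compact. Suppose that $\Lambda\subset E^*$ separates the points of $E$. Then there are $\ell_1,\dots,\ell_N\in\Lambda$ and $K$ such that
\[
\|M(z)\|\le K\sum_{i=1}^N|\ell_iM(z)|,\qquad z\in Q.
\]
\end{lemma}

\begin{proof}
By compactness it suffices to prove the bound near a given $z_0\in Q$. Let $\mathcal I$ be the ideal of germs at $z_0$ generated by all $\ell M$, $\ell\in\Lambda$. It is generated by finitely many of them, say $\ell_1M,\dots,\ell_NM$.

Fix $\lambda\in E^*$ and $k\ge1$. The Taylor coefficients of $M$ at $z_0$ of order less than $k$ span a finite-dimensional space $E_k$. Since $\Lambda$ separates points, some $\ell$ in the span of $\Lambda$ agrees with $\lambda$ on $E_k$. Then $(\lambda-\ell)M\in\mathfrak m^k$, so $\lambda M\in\mathcal I+\mathfrak m^k$. As $k$ is arbitrary, $\lambda M\in\mathcal I$. Consequently the sets
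\[
B_j=\Big\{\lambda\in E^*:\ |\lambda M(z)|\le j\sum_i|\ell_iM(z)|\ \text{ for }z\in D,\ |z-z_0|<1/j\Big\}
\]
cover $E^*$. They are closed, convex and symmetric. By Baire's theorem some $B_j$ contains the closed ball of some radius $\varepsilon>0$ about the origin. Taking the supremum over that ball gives the bound for $|z-z_0|<1/j$, with $K=j/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $E$ be the Banach space of bounded complex-valued bilinear forms on $L^2(F)$ modulo constants. For a complex matrix $A$ with $\|A\|<1$ put
\[
M(A)(g,h)=\sum_{k\ge1}\langle\bar g_k,A^{\otimes k}\bar h_k\rangle,
\]
with the pairing extended bilinearly. The $k$th term is an $E$-valued homogeneous polynomial in $A$ of norm at most $\|A\|^k$. Thus $M$ is holomorphic, and $\|M(A)\|=\varrho(A)$ for real $A$. The evaluations at pairs $g,h\in\cH$ separate the points of $E$, because $\cH$ is total. Apply Lemma \ref{lem:noether} with $Q=\{\|A\|\le s\}$.
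\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (e)$\Rightarrow$(a)$\Rightarrow$(b) and (e)$\Rightarrow$(d)$\Rightarrow$(c) are immediate. We show that each of (b) and (c) implies (e).

\emph{Step 1. There is a total family $\cH$ such that $\psi(\bar g,\bar h;C(\cdot))$ is integrable for all $g,h\in\cH$.} Under (c), take the indicators $\ind_{(u,\infty)}$ and use \eqref{eq:noise}. Under (b), take the functions
\[
h_B(x)=\int_B\ind(x>u)\,\mu(du),\qquad B\subset\R\text{ Borel}.
\]
By Fubini's theorem, $\int_T|\cov(h_B(X_0),h_{B'}(X_t))|\,dt\le\sigma^2_{\mu,X}$, and \eqref{eq:noise} applies again. To check totality, let $g\in L^2(F)$ be centered and orthogonal to all $h_B$. The right-continuous function $u\mapsto\E[g(X_0)\ind(X_0>u)]$ vanishes $\mu$-a.e. It therefore vanishes on a dense set, and hence everywhere. So $g=0$.

\emph{Step 2. We have $\limsup_{|t|\to\infty}\|C(t)\|<1$.} Otherwise there are unit vectors $a,b$ and points $|t_n|\to\infty$ with $C(t_n)b\to a$. Lemma \ref{lem:bessel} gives $\langle\bar h_k,a^{\otimes k}\rangle=0$ for all $h\in\cH$ and $k\ge1$. By totality $\rk(a)=\infty$, so $a\cdot Y_0$ is independent of $X_0$. On the other hand,
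\[
\E(a\cdot Y_{-t_n}-b\cdot Y_0)^2=2-2a^\top C(t_n)b\longrightarrow0 .
\]
So $a\cdot Y_{-t_n}$ is a Cauchy sequence in $L^2$, that is, $a^\top C(t_n-t_l)a\to1$ as $n,l\to\infty$. Choosing $l=l(n)\ge n$ with $|t_n-t_l|\ge n$ contradicts (N).

\emph{Step 3.} By Step 2 there is $s<1$ such that $\|C(t)\|\le s$ outside a bounded set. By Proposition \ref{prop:finite} and Step 1, $\varrho(C(\cdot))$ is integrable outside that set. On the set it is at most $1$. Now \eqref{eq:rho} gives (e).

For the last assertion, apply Proposition \ref{prop:finite} to the indicators, and let $U$ be the set of levels occurring in $\cH_0$. If $\sigma^2_{\mu_U,X}<\infty$ and $\limsup\|C(t)\|<s$, Step 3 applies directly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
If $X$ is s.r.d., then $\sigma^2_{\mu_U,X}<\infty$.

Assume next that $\sigma^2_{\mu_U,X}<\infty$. By \eqref{eq:noise}, $\psi(f^u,f^v;C(\cdot))$ is integrable for $u,v\in U$. Put
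\[
W(x)=\sum_{u\in U}\sum_{k=1}^{\kappa}\langle f^u_k,x^{\otimes k}\rangle^2,\qquad x\in\R^m .
\]
By the definitions of $\kappa$ and $U$, the polynomial $W$ is positive on the unit sphere. Its terms are nonnegative and homogeneous of degree at most $2\kappa$. Hence $|x|^{2\kappa}\le KW(x)$ for $|x|\le1$. By Lemma \ref{lem:bessel}, $W(C(t)b)$ is integrable for each unit vector $b$. Letting $b$ run through a basis gives $\int_T\|C(t)\|^{2\kappa}dt<\infty$. By \eqref{eq:mehler},
\[
|\psi(f^u,f^v;A)-P_{u,v}(A)|\le\|A\|^{2\kappa},
\]
and the second part of \eqref{eq:poly} follows.

Finally, assume \eqref{eq:poly}. The map $h\mapsto(\bar h_1,\dots,\bar h_{2\kappa-1})$ is bounded and linear, has finite-dimensional range, and vanishes on constants. Since the indicators are total, its range is spanned by the images of $\ind_{(u,\infty)}$, $u\in U$. The coefficients of the image of $h$ in this basis are bounded by $K\|h\|$. Hence \eqref{eq:mehler} yields
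\[
\varrho(A)\le\|A\|^{2\kappa}+K\sum_{u,v\in U}|P_{u,v}(A)|,\qquad\|A\|\le1 .
\]
By \eqref{eq:rho}, $\rho_X$ is integrable, so $X$ is s.r.d.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:q}]
Sufficiency follows from \eqref{eq:rho} and $\varrho(A)\le\|A\|^q$.

For necessity, take $A=aa^\top$ in the hypothesis. This gives $\rk(a)=q$ for every unit vector $a$, so $\kappa=q$. By bilinearity, the forms with $u,v\in U$ already have no common zero $A\ne0$. They are the lowest order terms of the $P_{u,v}$. Hence there is $\varepsilon>0$ such that
\[
\|A\|^q\le K\sum_{u,v\in U}|P_{u,v}(A)|\qquad\text{for }\|A\|\le\varepsilon .
\]
If $X$ is s.r.d., then \eqref{eq:poly} holds. Its first part shows that $\{t:\|C(t)\|>\varepsilon\}$ has finite measure. Its second part shows that $\|C\|^q$ is integrable on the complement.

Now let $m=1$, $f^u_q\ne0$ and $\sigma^2_{\delta_u,X}<\infty$. Lemma \ref{lem:bessel} gives $C(t)\to0$. Since $\psi(f^u,f^u;c)\sim(f^u_q)^2c^q$ as $c\to0$, the function $|C|^q$ is integrable.
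\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $\lambda_l=1$ for part (i) and $\lambda_l=l$ for part (ii). We construct the covariances $c_1,c_2$ of the two components, and then $G$.

\emph{Step 1. Parameters.} Let $\theta(c;x,y)=P(\xi>x,\xi'>y)$ for a standard normal pair with correlation $c$. We have $\theta(c;0,0)=\arccos(-c)/(2\pi)$, which is of order $\sqrt{1+c}$ as $c\downarrow-1$. For $x>0$,
\[
\theta(c;x,0)\le P(\xi+\xi'>x)\le e^{-x^2/(4(1+c))}.
\]
So $\theta(c;x,0)/\theta(c;0,0)\to0$ as $c\downarrow-1$. We can therefore choose numbers $1=\tau_0>\tau_1>\dots>0$, numbers $\beta_l>0$ and disjoint open intervals $J_l$ with closures in $(-1,0)$ such that, for $c\in J_l$,
\begin{equation}\label{eq:choice}
\begin{gathered}
\lambda_l4^l\le\beta_l\theta(c;\tau_l,\tau_l)\le\beta_l\theta(c;0,0)\le2\lambda_l4^l,\\
\beta_l\theta(c;\tau_{l-1},0)\le2^{-l}.
\end{gathered}
\end{equation}
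Indeed, at stage $l$ take $c^*$ close enough to $-1$ and put $\beta_l=\frac32\lambda_l4^l/\theta(c^*;0,0)$. Then take $\tau_l$ small enough, and let $J_l$ be a small neighbourhood of $c^*$.

\emph{Step 2. The first component.} The circle $\R/2\pi\Z$ contains a Cantor set $\Gamma$ on which every continuous function of modulus one is a uniform limit of characters $x\mapsto e^{itx}$, $t\in\Z$. This is a Kronecker set; see \cite[Theorem 5.2.2]{Rud}. Let $\nu$ be an atomless probability measure on $\Gamma$ and put $c_1(t)=\int\cos(tx)\,\nu(dx)$. Then $|c_1(t)|<1$ for $t\ne0$.

Choose $n_l\in\N$ and $0<b_l<2^{-l}/20$ with $2b_l\sum_{k=1}^{n_l}1/k=\beta_l$. Take $\alpha\in(\pi/2,\pi)$ with $\cos\alpha\in J_l$. Approximate by characters the constant $e^{i\alpha}$, and also a constant close to but different from $1$. This gives integers $N_l$ and $L_l\ne0$ such that $e^{itx}$ is as close to $e^{i\alpha}$ as we wish, uniformly in $x\in\Gamma$ and in
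\[
t\in T_l:=\{N_l+kL_l:\ 1\le|k|\le n_l\}.
\]
We may thus assume that $c_1(t)\in J_l$ and $\int\sin(tx)\,\nu(dx)>0$ for $t\in T_l$. It follows that all the sets $T_l$ and $-T_l$ are pairwise disjoint and do not contain $0$.

\emph{Step 3. The second component.} Put $c_2(0)=1$ and $c_2(\pm(N_l+kL_l))=b_l/k$ for $1\le|k|\le n_l$. Put $c_2=0$ elsewhere. These are the Fourier coefficients of
\[
1-4\sum_{l\ge1}b_l\sin(N_lx)\sum_{k=1}^{n_l}\frac{\sin(kL_lx)}k .
\]
The inner sums are bounded by $2$ in modulus. So the series converges uniformly, and its sum is at least $3/5$. Hence $c_2$ is a covariance with a bounded spectral density. In particular $c_2\in\ell^2$, and $|c_2(t)|<1$ for $t\ne0$. Also $\sum_{t\in T_l}|c_2(t)|=\beta_l$. Let $Y^1,Y^2$ be independent with covariances $c_1,c_2$. Their spectral measures have no atoms, so $Y$ is ergodic.

\emph{Step 4. The function.} For $j\ge1$ let $I_j=[r_{j-1},r_j)$, where $r_j=\sqrt{2j\log2}$. Then $w_j:=\int_{I_j}y\varphi(y)\,dy=2^{-j}/\sqrt{2\pi}$. Let $I_j'\subset I_j$ carry half of the Gaussian mass of $I_j$. For $|y_2|\in I_j$ put
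\[
G(y_1,y_2)=2j+\begin{cases}\ind(y_2>0),&y_1>\tau_j,\\ \ind(|y_2|\in I_j'),&y_1\le\tau_j.\end{cases}
\]
For $h$ with values in $[0,1]$, let $h^{(k)}(y_1)=\E[h(G(y_1,Y^2_0))H_k(Y^2_0)]$. The law of $G(y_1,Y_0^2)$ does not depend on $y_1$, so $h^{(0)}$ is constant. Furthermore,
\[
h^{(1)}(y_1)=\sum_{j\ge1}\big(h(2j+1)-h(2j)\big)\,w_j\,\ind(y_1>\tau_j).
\]
Expanding in the second variable, we obtain for two such functions $g,h$
\begin{equation}\label{eq:first}
\big|\cov(g(X_0),h(X_t))-c_2(t)\,\E[g^{(1)}(Y_0^1)h^{(1)}(Y_t^1)]\big|\le c_2(t)^2 .
\end{equation}
The right-hand side is summable. Define
\[
\Sigma_{ij}=w_iw_j\sum_{t\ne0}|c_2(t)|\,\theta(c_1(t);\tau_i,\tau_j).
\]
By \eqref{eq:first}, up to an error bounded uniformly in $u$ and $v$, the sum $\sum_t|\cov_X(t,u,v)|$ equals $\Sigma_{ij}$ if $u\in[2i,2i+1)$ and $v\in[2j,2j+1)$ for some $i,j\ge1$. For all other $u,v$ it is bounded uniformly. For $i\le j$, \eqref{eq:choice} gives
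\[
\Sigma_{ij}\le\frac{2^{-i-j}}{\pi}\Big(\sum_{l\le i}2\lambda_l4^l+\sum_{l>i}2^{-l}\Big)\le\lambda_i,
\qquad\Sigma_{jj}\ge\frac{\lambda_j}{\pi}.
\]

\emph{Step 5. Conclusion.} If $\lambda_l=1$, the $\Sigma_{ij}$ are bounded, so $X$ is s.r.d. For $h(x)=x\bmod2$ we have $h^{(1)}=\sum_jw_j\ind(\cdot>\tau_j)$. By \eqref{eq:first},
\[
\sum_t|\cov(h(X_0),h(X_t))|\ge\sum_{i,j}\Sigma_{ij}-K=\infty .
\]
This proves (i).

If $\lambda_l=l$, then $\Sigma_{ij}\le\min(i,j)$. So (c) holds, and (b) holds with $\mu(du)=e^{-|u|}du$. But for $\mu=\sum_{l\ge1}l^{-2}\delta_{2l^4}$,
\[
\sigma^2_{\mu,X}\ge\sum_{l\ge1}l^{-4}\big(l^4/\pi-K\big)=\infty .
\]
This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
\emph{Step 1. The first component.} For $j\ge1$ put $\varepsilon_j=2^{-j^2}$ and $n_j=\varepsilon_j^{-3}$, and let $s=\sum_j\varepsilon_j$. Let $p_j$ be the uniform probability density on $\{x:2\le n_j|x|\le3\}$, and put $\hat p_j(t)=\int\cos(tx)p_j(x)\,dx$. Then
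\begin{equation}\label{eq:pj}
|\hat p_j(t)|\le\min(1,2n_j/|t|),\qquad\hat p_j(t)\ge1/2\ \text{ for }|t|\le n_j/4 .
\end{equation}
Take independent stationary Gaussian sequences $V^j$ with covariances $\hat p_j$, and set $Y^1=\sum_j(\varepsilon_j/s)^{1/2}V^j$. Its covariance is $c_1=s^{-1}\sum_j\varepsilon_j\hat p_j$. Splitting this sum according to whether $n_j\ge|t|$ gives $c_1(t)=O(|t|^{-1/3})$.

The sequence $c_1^3$ has the spectral density
\[
w=s^{-3}\sum_{i,j,k}\varepsilon_i\varepsilon_j\varepsilon_k\,p_i*p_j*p_k ,
\]
which is supported in $[-9/8,9/8]$. We claim that $w$ is bounded. The terms of the sum with $i=j=k$ are at most $1/2$ and are supported in the disjoint sets $\{1\le n_j|x|\le9\}$. A term with $i\le j\le k$ and $k>i$ is at most $(\varepsilon_j/\varepsilon_i)(\varepsilon_k/\varepsilon_i)/2$. These bounds have a finite sum, because $\varepsilon_{i+1}/\varepsilon_i=2^{-2i-1}$. The claim follows.

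\emph{Step 2. The set and the second component.} Let $g(y)=\sin y-\frac12e^{3/2}\sin2y$. This function is odd and $|g|<4$. Gaussian integration by parts shows that it is orthogonal to $H_1$ but not to $H_3$. For $0<\eta<1/8$ put
\[
B=\{y\in\R^2:\ \Phi(y_2)<1/2+\eta g(y_1)\}.
\]
Let $a_{kl}$ be the coefficient of $H_k(y_1)H_l(y_2)$ in $\ind_B-1/2$. This function is odd a.e., so $a_{kl}=0$ when $k+l$ is even. Its integral over $y_2$ is $\eta g(y_1)$. Hence $a_{10}=0$, and $a_{30}$ is a fixed nonzero multiple of $\eta$. Also $a_{01}\to-\varphi(0)$ as $\eta\to0$.

Fix $\eta$ so small that $a_{01}\ne0$ and that $\lambda=a_{30}^2/a_{01}^2$ satisfies $\lambda\le1$ and $2\pi\lambda\sup w\le1$. Then $q=1$ and $\kappa=3$. Let $Y^2$ be independent of all $V^j$, with spectral density $(1+\lambda)/(2\pi)-\lambda w$ on $[-\pi,\pi]$. Its covariance satisfies $c_2(0)=1$ and $c_2(t)=-\lambda c_1(t)^3$ for $t\ne0$. For such $t$,
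\[
\cov(X_0,X_t)=\sum_{k,l}a_{kl}^2c_1(t)^kc_2(t)^l=a_{01}^2c_2(t)+a_{30}^2c_1(t)^3+O(|c_1(t)|^5).
\]
The two leading terms cancel, which proves (i).

Let $n_j/8\le t\le n_j/4$. By \eqref{eq:pj}, the terms of $c_1(t)$ with index $i\ge j$ are positive, and those with $i<j$ add up to $o(\varepsilon_j)$. So $c_1(t)\ge\varepsilon_j/(4s)$ for large $j$, and $\sum_t|c_1(t)|^3=\infty$. The covariances of the first and third chaos components are $-a_{30}^2c_1^3$ and $a_{30}^2c_1^3+O(|c_1|^5)$ for $t\ne0$. This proves (ii).

\emph{Step 3. No normal limit.} Take $n=n_j/4$ and $\xi=V_0^j$. The correlation of $Y_t^1$ and $\xi$ is $r(t)=(\varepsilon_j/s)^{1/2}\hat p_j(t)$, and $Y^2$ is independent of $(Y^1,\xi)$. Therefore
\[
\E[S_n\mid\xi]=a_{30}H_3(\xi)\,n^{-1/2}\sum_{t=1}^nr(t)^3+R_j,
\]
where $R_j$ contains the Hermite terms of order at least five. We have
\[
\|R_j\|_{L^2}\le n^{1/2}(\varepsilon_j/s)^{5/2}=O(\varepsilon_j),\qquad
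n^{-1/2}\sum_{t=1}^nr(t)^3\ge\frac{s^{-3/2}}{16},
\]
the latter by \eqref{eq:pj}. Put $b=|a_{30}|s^{-3/2}/16>0$. Jensen's inequality gives, for every $x>0$,
\[
\liminf_{j\to\infty}\E(|S_{n_j/4}|-x)_+\ge\E(b|H_3(\zeta)|-x)_+,\qquad\zeta\sim N(0,1).
\]
The right-hand side is at least $\exp(-Kx^{2/3})$ for large $x$. By (i), the $S_n$ are bounded in $L^2$, and hence uniformly integrable. So any limit in distribution $S$ satisfies $\E(|S|-x)_+\ge\exp(-Kx^{2/3})$ for large $x$. No normal variable does, which proves (iii).
\end{proof}

\end{document}
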